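\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21.5cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\spn}{\operatorname{span}}

\title[A direct min-max construction of a fountain of bubbles]{A direct min-max construction of the fountain of positive bubbles for a competitive Coron problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical system
\[
-\Delta u_i=\mu_iu_i^3+\beta u_i\sum_{l\ne i}u_l^2,\quad u_i>0\quad\text{in }\Oe,\qquad u_i=0\quad\text{on }\partial\Oe,\qquad i=1,\dots,m,
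\]
where $\mu_i>0$, $\beta<0$, and $\Oe\subset\R^4$ is a symmetric domain with a hole of radius $\eps$. Pistoia, Soave and Tavares constructed solutions in which every component is a tower of bubbles around the hole. We give a short proof of their theorem, including the sharp concentration rates. The solution comes from one local min-max, with no Ljapunov--Schmidt reduction and no blow-up analysis. The error terms are controlled by a pointwise bound on the product of two bubbles and by Hardy's inequality. We also correct the dependence of the limiting constants on the $\mu_i$.
\end{abstract}

\maketitle

\section{Introduction}

We are interested in concentrating solutions of the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i=\mu_iu_i^3+\beta u_i\sum\limits_{l\ne i}u_l^2&\text{in }\Oe,\\
u_i=0\ \text{ on }\partial\Oe,\qquad u_i>0&\text{in }\Oe,
\end{cases}
\qquad i=1,\dots,m,
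\end{equation}
with $\mu_i>0$ and $\beta<0$. Here $\Oe:=\Omega\setminus\overline{B_\eps(\xi_0)}$, and
\begin{equation}\label{dom}
\Omega\subset\R^4\text{ is a bounded domain},\qquad \xi_0\in\Omega,\qquad 2\xi_0-\Omega=\Omega .
\end{equation}
In dimension four the cubic nonlinearity is critical for the Sobolev embedding.

For a single equation, Coron \cite{Co} showed that a small hole produces a positive solution, and Bahri and Coron \cite{BC} extended this to domains with nontrivial $\mathbb Z_2$-homology. Sign-changing towers of bubbles around a hole were built by Musso and Pistoia \cite{MP} and by Ge, Musso and Pistoia \cite{GMP}. For systems, Pistoia and Soave \cite{PS} found solutions whose components concentrate at different holes; see \cite{GGZ} for dimensions $N\ge5$. Pistoia, Soave and Tavares \cite{PST} then discovered that all the components of \eqref{sys} can concentrate at the same hole, each as a tower of \emph{positive} bubbles. Their proof, the only one we know of, is a long Ljapunov--Schmidt reduction. The aim of this paper is to obtain their result by a short direct argument.

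The statement requires some notation. The bubbles
\[
U_{\delta,\xi}(x):=\alpha_4\frac{\delta}{\delta^2+|x-\xi|^2},\qquad\alpha_4=2\sqrt2,
\]
solve $-\Delta U=U^3$ in $\R^4$. We write $U:=U_{1,0}$, and denote by $P_\eps$ the orthogonal projection of $\cD^{1,2}(\R^4)$ onto $H^1_0(\Oe)$. Let $H$ be the harmonic function in $\Omega$ with boundary values $\gamma_4|x-\xi_0|^{-2}$, where $\gamma_4=(2|\mathbb S^3|)^{-1}$. Then $\tau(\xi_0):=H(\xi_0)>0$ is the value at $\xi_0$ of the Robin function. We set
\[
A:=\int_{\R^4}U^3=\frac{\alpha_4}{\gamma_4},\qquad B:=\int_{\R^4}U^4,\qquad\Gamma:=\alpha_4\int_{\R^4}\frac{U^3}{|x|^2}.
\]
Given $k\ge m$, we call a partition of $\{1,\dots,k\}$ into nonempty sets $I_1,\dots,I_m$ \emph{admissible} if no $I_i$ contains two consecutive integers. For $j\in I_i$ we put $\nu_j:=\mu_i$, and we define
\begin{equation}\label{cj}
c_0:=\frac{A^2\tau(\xi_0)}{\nu_1},\qquad
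c_j:=\frac{|\beta|\alpha_4^4|\mathbb S^3|}{(k+1)\nu_j\nu_{j+1}}\quad(1\le j\le k-1),\qquad
c_k:=\frac{\Gamma}{\nu_k}.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{dom}, $\mu_i>0$ and $\beta<0$. Let $k\ge m$ and let $I_1,\dots,I_m$ be an admissible partition. There exist $\eps_0,C>0$ such that, for every $\eps\in(0,\eps_0)$, problem \eqref{sys} has a solution, symmetric with respect to $\xi_0$, of the form
\[
u_{i,\eps}=\mu_i^{-1/2}\sum_{j\in I_i}P_\eps U_{\delta_j^\eps,\xi_0}+\phi_i^\eps,\qquad
\delta_j^\eps=d_j^\eps\,\eps^{\frac j{k+1}}\Big(\log\frac1\eps\Big)^{\frac12-\frac j{k+1}},
\]
where $\|\phi_i^\eps\|_{H^1_0(\Oe)}\le C\big(\eps/\log\frac1\eps\big)^{\frac1{k+1}}$ and, as $\eps\to0$,
\begin{equation}\label{dstar}
d_j^\eps\to d_j^*:=\frac{(c_0c_1\cdots c_k)^{\frac j{2(k+1)}}}{(c_0c_1\cdots c_{j-1})^{\frac12}},\qquad j=1,\dots,k.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:mu}
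When all the $\mu_i$ equal $1$, formula \eqref{dstar} becomes
\[
d_j^*=\Gamma^{\frac j{2(k+1)}}\big(A^2\tau(\xi_0)\big)^{\frac j{2(k+1)}-\frac12}\Big(\frac{|\beta|\alpha_4^4|\mathbb S^3|}{k+1}\Big)^{\frac12-\frac j{k+1}},
\]
which is the value in \cite[Theorem 1.1]{PST}. There (we refer to the arXiv version) this value is stated for arbitrary $\mu_i$, after a normalization to $\mu_i=1$. However, the substitution $u_i=\mu_i^{-1/2}v_i$ also changes the coupling coefficients into $\beta/\mu_l$. For instance, if all the $\mu_i$ equal $\mu$, then $\beta$ must be replaced by $\beta/\mu$ in the last formula. Proposition \ref{necessary} shows that \eqref{dstar} is the only possible limit. Apart from this necessary correction, Theorem \ref{main} contains the theorem of \cite{PST} as stated.
\end{remark}

The ansatz, the rates and the limiting function $\Psi$ of Section \ref{sec:energy} are those of \cite{PST}, but we use none of the results of that paper. The proof is simpler in three respects.
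\begin{enumerate}
\item We maximize the energy over the $k$ amplitudes, and then minimize over the scales and the remainder together, in fixed subspaces. Thus we invert no operator, solve no fixed point problem, and never differentiate a remainder with respect to the parameters.
\item For this we only need the sign of the second variation on two subspaces. The coupling has a favourable sign, and what is left follows from the spectrum of one bubble by a few lines of operator theory. This replaces the blow-up analysis on annuli.
\item The case-by-case estimates of interaction integrals are replaced by the single inequality \eqref{key}. It handles all $m$ and all partitions at once.
\end{enumerate}

\begin{remark}
The tools have well-known sources. Coercivity modulo amplitudes and scales, and minimization in the remainder, go back to Bahri \cite{Ba} and Rey \cite{Re}. They were recently applied to a competitive system in $\R^N$, $N\ge5$, by Ceresa Dussel, Medina and Pistoia \cite{CMP}, together with a blow-up argument and degree theory. Min-max arguments for convex--concave functionals are found in \cite{LLM,CL,Am}, and we differentiate a maximum as in Danskin \cite{Da}. Lemma \ref{gap} is the concentric case of a known inequality \cite{Ba,FG}; we prove it by almost orthogonality, in the spirit of Cotlar's lemma. Inequality \eqref{key} is the exponential decay of interactions in the Emden--Fowler variable, used for towers in \cite{DDM}. Lemma \ref{proj} is a variant of \cite[Lemma 3.1]{GMP}.
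\end{remark}

\subsection*{Notations}
From now on $\xi_0=0$. Let $\cD$ be the space of even functions in $\cD^{1,2}(\R^4)$, with $\langle f,g\rangle:=\int\nabla f\cdot\nabla g$ and norm $\|\cdot\|$. Extending functions by zero, we set $\cH:=(\cD\cap H^1_0(\Oe))^m$, with the product norm. Integrals are over $\Oe$ unless otherwise indicated. Boundary values and the maximum principle are understood in the $H^1$ sense, so $\partial\Omega$ need not be smooth.

The dilations $D_tf:=t^{-1}f(\cdot/t)$ are unitary on $\cD$, and $U_{t,0}=D_tU$. We put $\psi:=\partial_t(D_tU)|_{t=1}$. Besides the Sobolev inequality and standard elliptic theory, we use the following classical facts.
\begin{itemize}
\item[(F1)] $C_c^\infty(\R^4\setminus\{0\})$ is dense in $\cD^{1,2}(\R^4)$, and Hardy's inequality gives
\[
\int_{\R^4}\frac{|fg|}{|x|^2}\le\|f\|\,\|g\|.
\]
\item[(F2)] The operator $T$ on $\cD^{1,2}(\R^4)$ defined by $\langle Tf,g\rangle=\int_{\R^4}U^2fg$ is compact and positive, with eigenvalues $\frac2{(n+1)(n+2)}$, $n\ge0$. The eigenspace of $1$ is spanned by $U$, and that of $\frac13$ by $\psi$ and the four odd functions $\partial U/\partial x_a$. By stereographic projection, this is just the spectrum of the Laplacian on $\mathbb S^4$; see \cite[Appendix D]{Re} or \cite{BE}.
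\end{itemize}

\section{The ansatz and the min-max scheme}\label{sec:ansatz}

Put $\beta_{ii}:=\mu_i$ and $\beta_{il}:=\beta$ for $i\ne l$. We look for critical points of
\[
J(u):=\frac12\|u\|^2-\frac14\sum_{i,l=1}^m\beta_{il}\int u_i^2u_l^2,\qquad u\in\cH.
\]
By the Sobolev inequality, $J$, $J'$ and $J''$ are bounded and Lipschitz on bounded sets, uniformly in $\eps$. For $d\in(0,\infty)^k$ let
\[
L:=\log\frac1\eps,\qquad\lambda:=\Big(\frac\eps L\Big)^{\frac1{k+1}},\qquad\sigma:=L\lambda^2,\qquad\delta_j:=d_j\sqrt L\,\lambda^j .
\]
These are the rates of Theorem \ref{main}, and they satisfy
\begin{equation}\label{rates}
\delta_1^2=d_1^2\sigma,\qquad\frac{\delta_{j+1}}{\delta_j}=\frac{d_{j+1}}{d_j}\lambda,\qquad\frac{\eps^2}{\delta_k^2}=\frac\sigma{d_k^2},\qquad\lambda^2\ll\sigma\ll\lambda .
\end{equation}
In what follows $\eps$ is small, constants do not depend on $\eps$, and all estimates are uniform for $d$ in compact sets. We write
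\[
U_j:=D_{\delta_j}U,\qquad\psi_j:=D_{\delta_j}\psi,\qquad V_j:=P_\eps U_j,\qquad h_j:=U_j-V_j .
\]
For $j\in I_i$, let $w_j,z_j\in\cH$ have $i$-th components $\nu_j^{-1/2}V_j$ and $\nu_j^{-1/2}P_\eps\psi_j$ respectively, and all other components zero. The ansatz and the two relevant subspaces are
\[
W_d:=\sum_{j=1}^kw_j,\qquad E_d:=\spn\{w_1,\dots,w_k\},\qquad X_d:=\{w_1,\dots,w_k,z_1,\dots,z_k\}^\perp .
\]
Note that $z_j=d_j\partial_{d_j}W_d$. Since $t\mapsto D_tU\in\cD$ is smooth and dilations are unitary,
\begin{equation}\label{lip}
\|W_d\|\le C,\qquad\|W_d-W_{d'}\|+\|z_j(d)-z_j(d')\|\le C|d-d'| .
\end{equation}
The solution will be a point at which
\[
\min_{d,\ \phi\in X_{d^*}}\ \max_{e\in E_{d^*}}J(W_d+\phi+e)
\]
is attained, with $d-d^*$, $\phi$ and $e$ confined to balls of a small fixed radius.

Each bubble satisfies $U_j\le\alpha_4/\delta_j$ and $U_j\le\alpha_4\delta_j|x|^{-2}$. We apply the first bound to the wider of two bubbles and the second to the narrower one. This gives the basic inequality
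\begin{equation}\label{key}
U_pU_q\le C\,\frac{\lambda^{|p-q|}}{|x|^2}\qquad(1\le p,q\le k).
\end{equation}
The effect of the projection is described in Lemma \ref{proj}, which shows that in $\Oe$
\begin{equation}\label{keyh}
0\le V_j\le U_j,\qquad U_jh_j\le\frac{C\sigma}{|x|^2},\qquad\int\frac{h_j^2}{|x|^2}\le C\sigma .
\end{equation}

\begin{lemma}\label{orth}
For $f,g\in\cD$ we have $\langle D_tf,g\rangle\to0$ as $t\to0$ or $t\to\infty$, and $\|D_{\delta_j}f-P_\eps D_{\delta_j}f\|\to0$ as $\eps\to0$. Consequently, the scalar product of any two of the $2k$ vectors $w_j,z_j$ tends to $0$, while
\[
\|w_j\|^2\to\frac B{\nu_j},\qquad\|z_j\|^2\to\frac{\|\psi\|^2}{\nu_j},\qquad\int V_j^4\to B .
\]
\end{lemma}

\begin{proof}
By density we may take $f,g\in C_c^\infty(\R^4\setminus\{0\})$. Then $D_tf$ and $g$ eventually have disjoint supports, and $D_{\delta_j}f$ is eventually supported in $\Oe$. The consequences follow from \eqref{rates}, $\|U\|^2=B$ and $\langle U,\psi\rangle=0$.
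\end{proof}

\section{The functional near the ansatz}

\subsection{Study of the second variation}

\begin{proposition}\label{hess}
As $\eps\to0$,
\begin{align*}
J''(W_d)[\phi,\phi]&\ge\big(\tfrac12-o(1)\big)\|\phi\|^2&&\text{for }\phi\in X_d,\\
J''(W_d)[e,e]&=-\big(2+o(1)\big)\|e\|^2&&\text{for }e\in E_d .
\end{align*}
\end{proposition}

We first prove a scalar inequality.

\begin{lemma}\label{gap}
Let $I\subset\{1,\dots,k\}$. If $f\in\cD$ is orthogonal to $U_j$ and $\psi_j$ for all $j\in I$, then
\[
\sum_{j\in I}\int_{\R^4}U_j^2f^2\le\big(\tfrac16+o(1)\big)\|f\|^2 ,
\]
where $o(1)$ does not depend on $f$.
\end{lemma}

\begin{proof}
Let $S:\cD\to\cD$ vanish on $U$ and $\psi$ and coincide with $T$ on their orthogonal complement. By (F2), $S$ is compact and $0\le S\le\frac16$. Set $S_j:=D_{\delta_j}SD_{\delta_j}^{-1}$ and $M:=\sum_{j\in I}S_j$. By scaling, the sum to be estimated equals $\langle Mf,f\rangle$. For $p\ne q$,
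\[
\|S_pS_q\|=\|SD_{\delta_q/\delta_p}S\|\to0,
\]
because $S$ is a norm limit of operators of finite rank and the dilations tend weakly to $0$ by Lemma \ref{orth}. Since $S_j^2\le\frac16S_j$, we get $M^2\le\frac16M+o(1)$. Hence $\|M\|^2\le\frac16\|M\|+o(1)$, and so $\|M\|\le\frac16+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hess}]
For all $u,v\in\cH$,
\[
J''(u)[v,v]=\|v\|^2-\sum_{i,l}\beta_{il}\int\big(u_l^2v_i^2+2u_iu_lv_iv_l\big).
\]
Take $u=W_d$ and expand. By \eqref{key} and (F1), each term containing a product $V_pV_q$ with $p\ne q$ is $O(\lambda)\|v\|^2$. Therefore
\begin{equation}\label{second}
J''(W_d)[v,v]=\sum_{i=1}^m\Big(\|v_i\|^2-3\sum_{j\in I_i}\int V_j^2v_i^2+\sum_{j\notin I_i}\frac{|\beta|}{\nu_j}\int V_j^2v_i^2\Big)+O(\lambda)\|v\|^2 .
\end{equation}
If $v\in X_d$, then $v_i$ is orthogonal to $U_j$ and $\psi_j$ for $j\in I_i$, since $P_\eps v_i=v_i$. We discard the nonnegative terms containing $|\beta|$, use $V_j^2\le U_j^2$, and apply Lemma \ref{gap}. This proves the first assertion.

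If $v=\sum_jt_jw_j$, we use that $\int V_j^2V_pV_q=O(\lambda)$ unless $j=p=q$, again by \eqref{key} and (F1). By Lemma \ref{orth}, the right-hand side of \eqref{second} equals $(B-3B+o(1))\sum_jt_j^2/\nu_j$, while $\|v\|^2=(B+o(1))\sum_jt_j^2/\nu_j$.
\end{proof}

\subsection{Estimate of the error term}

\begin{proposition}\label{error}
We have $\|J'(W_d)\|\le C\lambda$.
\end{proposition}

\begin{proof}
Since $-\Delta V_j=U_j^3$, we can write $J'(W_d)v=\sum_i\int R_iv_i$. Here $R_i$ is a linear combination, with fixed coefficients, of the functions $U_j^3-V_j^3$ and of products $V_pV_qV_j$ with $p\ne q$. We have $0\le U_j^3-V_j^3\le3U_j^2h_j$. So \eqref{key}, \eqref{keyh} and $\sigma\le\lambda$ give
\[
|R_i|\le C\lambda|x|^{-2}\sum_jU_j,
\]
and (F1) concludes the proof.
\end{proof}

\section{Expansion of the energy}\label{sec:energy}

With the convention $d_0=d_{k+1}=1$, define
\[
\Psi(d):=\frac12\sum_{j=0}^kc_j\Big(\frac{d_{j+1}}{d_j}\Big)^2 .
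\]
The product of the $k+1$ terms $c_j(d_{j+1}/d_j)^2$ does not depend on $d$. By the inequality between arithmetic and geometric means, $\Psi$ is minimal exactly when each of them equals $(c_0\cdots c_k)^{1/(k+1)}$. Thus \emph{the point $d^*$ of \eqref{dstar} is the unique minimum point of $\Psi$}.

\begin{proposition}\label{energy}
As $\eps\to0$,
\[
J(W_d)=\frac B4\sum_{j=1}^k\frac1{\nu_j}+\sigma\Psi(d)+o(\sigma).
\]
\end{proposition}

\begin{proof}
Expanding the polynomial $J$, we find
\begin{equation}\label{split}
J(W_d)=\sum_{j=1}^k\frac1{\nu_j}\Big(\frac12\|V_j\|^2-\frac14\int V_j^4\Big)+\sum_{j=1}^{k-1}\frac{|\beta|}{2\nu_j\nu_{j+1}}\int V_j^2V_{j+1}^2+\mathcal R .
\end{equation}
Since the partition is admissible, $\mathcal R$ is a linear combination of terms $\langle V_p,V_q\rangle=\int U_p^3V_q$ and $\int V_pV_qV_{p'}V_{q'}$ with $|p-q|\ge2$. By \eqref{key} and (F1), $\mathcal R=O(\lambda^2)=o(\sigma)$.

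\smallskip
\emph{The first sum.} We use $\|V_j\|^2=\int U_j^3V_j$ and $V_j=U_j-h_j$, with $0\le h_j\le U_j$. This gives
\[
\frac12\|V_j\|^2-\frac14\int V_j^4=\frac14\int U_j^4+\frac12\int U_j^3h_j+O\Big(\int U_j^2h_j^2\Big).
\]
Here $\int U_j^4=B+O(\delta_j^4+\eps^4/\delta_j^4)=B+o(\sigma)$. By \eqref{keyh}, the last term is $O(\sigma^2\int|x|^{-4})=O(\sigma^2L)=o(\sigma)$. Lemma \ref{proj}, the change of variables $x=\delta_jy$ and dominated convergence yield
\begin{align*}
\int U_j^3h_j&=(1+o(1))\int_{\Oe/\delta_j}U^3(y)\Big(A\delta_j^2H(\delta_jy)+\frac{\eps^2}{\delta_j^2}\frac{\alpha_4}{|y|^2}\Big)dy\\
&=A^2\tau(0)\,\delta_j^2+\Gamma\frac{\eps^2}{\delta_j^2}+o(\sigma).
\end{align*}
By \eqref{rates}, only $\delta_1^2$ and $\eps^2/\delta_k^2$ are of order $\sigma$. So the first sum in \eqref{split} equals
\[
\frac B4\sum_j\frac1{\nu_j}+\frac\sigma2\Big(c_0d_1^2+\frac{c_k}{d_k^2}\Big)+o(\sigma).
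\]

\emph{The second sum.} By \eqref{key},
\[
0\le U_j^2U_{j+1}^2-V_j^2V_{j+1}^2\le\frac{C\lambda}{|x|^2}\big(h_jU_{j+1}+U_jh_{j+1}\big).
\]
By the Cauchy--Schwarz inequality, \eqref{keyh} and (F1), the integral of the right-hand side is $O(\lambda\sqrt\sigma)=o(\sigma)$. Since $\log(\delta_j/\delta_{j+1})=(1+o(1))L/(k+1)$, Lemma \ref{logint} gives
\[
\int V_j^2V_{j+1}^2=\frac{\alpha_4^4|\mathbb S^3|}{k+1}\Big(\frac{d_{j+1}}{d_j}\Big)^2\sigma+o(\sigma).
\]
These are the remaining terms of $\sigma\Psi(d)$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E:=E_{d^*}$ and $X:=X_{d^*}$. For $r>0$, denote by $E^r\subset E$ and $X^r\subset X$ the closed balls of radius $r$ centered at $0$, and let $Q:=\{d:|d-d^*|\le r\}$. We use Proposition \ref{hess} at $d^*$, estimate \eqref{lip}, and the Lipschitz continuity of $J''$. They allow us to fix $r<\min_jd_j^*$, independent of $\eps$, such that for small $\eps$
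\begin{equation}\label{cc}
J''(u)[v,v]\ge\tfrac14\|v\|^2\quad(v\in X),\qquad J''(u)[v,v]\le-\|v\|^2\quad(v\in E)
\end{equation}
at every point $u=W_d+\phi+e$ with $(d,\phi,e)\in Q\times X^r\times E^r$. On this set we define
\[
F(d,\phi,e):=J(W_d+\phi+e),\qquad\Phi(d,\phi):=\max_{e\in E^r}F(d,\phi,e).
\]

\emph{Step 1: the min-max is attained.} The function $F$ is Lipschitz. By \eqref{cc} it is convex in $\phi$ and strictly concave in $e$. Hence the maximum is attained at a unique point, and $\Phi$ is Lipschitz and convex in $\phi$. It follows that $\Phi$ is weakly sequentially lower semicontinuous on $Q\times X^r$, so it has a minimum point $(\bar d,\bar\phi)$. Let $\bar e$ be the corresponding maximizer, and set $u:=W_{\bar d}+\bar\phi+\bar e$.

\smallskip
\emph{Step 2: location of $(\bar d,\bar\phi,\bar e)$.} For $d\in Q$ and $\phi\in X^r$, Taylor's formula, \eqref{cc} and Proposition \ref{error} give
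\begin{gather*}
\Phi(d,\phi)\ge J(W_d+\phi)\ge J(W_d)-C\lambda\|\phi\|+\tfrac18\|\phi\|^2\ge J(W_d)+\tfrac1{16}\|\phi\|^2-C\lambda^2,\\
\Phi(d,0)\le J(W_d)+\max_{e\in E^r}\big(C\lambda\|e\|-\tfrac12\|e\|^2\big)\le J(W_d)+C\lambda^2 .
\end{gather*}
Since $\Phi(\bar d,\bar\phi)\le\Phi(d,0)$, we obtain
\[
J(W_{\bar d})+\tfrac1{16}\|\bar\phi\|^2\le J(W_d)+C\lambda^2\qquad\text{for every }d\in Q.
\]
The choice $d=\bar d$ gives $\|\bar\phi\|\le C\lambda$. The choice $d=d^*$, with Proposition \ref{energy} and $\lambda^2=o(\sigma)$, gives $\Psi(\bar d)\le\Psi(d^*)+o(1)$. Hence $\bar d\to d^*$. Finally,
\[
0\le F(\bar d,\bar\phi,\bar e)-F(\bar d,\bar\phi,0)\le\|J'(W_{\bar d}+\bar\phi)\|\,\|\bar e\|-\tfrac12\|\bar e\|^2\le C\lambda\|\bar e\|-\tfrac12\|\bar e\|^2,
\]
so $\|\bar e\|\le C\lambda$. Thus $u$ has the form required in the theorem, with $d^\eps=\bar d$ and $\phi^\eps=\bar\phi+\bar e$. Moreover, $(\bar d,\bar\phi,\bar e)$ is an interior point when $\eps$ is small.

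\smallskip
\emph{Step 3: $u$ is a critical point.} Let $g\in\cH$ be the gradient of $J$ at $u$. Since $\bar e$ is an interior maximum point, $g\perp E$. Write $y:=(\bar d,\bar\phi)$ and fix $\eta\in\R^k\times X$. For small $s>0$, let $e_s$ maximize $F(y+s\eta,\cdot)$. As $s\to0$, every cluster point of $e_s$ in the compact set $E^r$ maximizes $F(y,\cdot)$, so $e_s\to\bar e$. We have
\[
0\le\Phi(y+s\eta)-\Phi(y)\le F(y+s\eta,e_s)-F(y,e_s).
\]
Dividing by $s$ and letting $s\to0$, we get $\partial_yF(y,\bar e)\eta\ge0$, because $F$ is $C^1$. As $\eta$ is arbitrary, $\partial_yF(y,\bar e)=0$. This means that $g\perp X$ and $g\perp z_j(\bar d)$ for all $j$.

Since $g\perp X$, it is a linear combination of the vectors $w_j(d^*)$ and $z_j(d^*)$. By Lemma \ref{orth}, their Gram matrix converges to an invertible one. Using \eqref{lip}, we deduce that
\[
\|g\|\le C\sum_j\Big(|\langle g,w_j(d^*)\rangle|+|\langle g,z_j(d^*)\rangle|\Big)=C\sum_j|\langle g,z_j(d^*)-z_j(\bar d)\rangle|\le C|\bar d-d^*|\,\|g\| .
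\]
Therefore $g=0$ for small $\eps$. So $u$ satisfies the equations in \eqref{sys} against even test functions. It also satisfies them against odd ones, by parity, and hence it is a weak solution.

\smallskip
\emph{Step 4: positivity.} The components of $W_{\bar d}$ are nonnegative, so $\|u_i^-\|_{L^4}\le\|\phi_i^\eps\|_{L^4}\le C\lambda$. We test the $i$-th equation with $u_i^-$ and use $\beta<0$:
\[
\|u_i^-\|^2\le\mu_i\int(u_i^-)^4\le C\lambda^2\|u_i^-\|^2 .
\]
Thus $u_i\ge0$. Also $u_i\not\equiv0$, by Lemma \ref{orth} and $I_i\neq\emptyset$. Each equation has the form $-\Delta u_i=a_iu_i$ with $a_i\in L^2(\Oe)$. By the Brezis--Kato theorem \cite{BK}, $u_i\in L^q_{\rm loc}(\Oe)$ for all $q<\infty$, so $u$ is smooth in $\Oe$. The strong maximum principle gives $u_i>0$.
\end{proof}

\appendix

\section{Two asymptotic estimates}

\begin{lemma}\label{proj}
Uniformly in $\Oe$,
\[
h_j=(1+O(\sigma))\,g_j,\qquad\text{where }\ g_j(x):=A\delta_jH(x)+\frac{\alpha_4\eps^2}{\delta_j|x|^2}.
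\]
Moreover, \eqref{keyh} holds.
\end{lemma}

\begin{proof}
Both $h_j$ and $g_j$ are harmonic in $\Oe$, and $h_j=U_j$ on $\partial\Oe$. By the maximum principle, $H$ is positive and bounded. Recalling that $A\gamma_4=\alpha_4$, we have
\begin{align*}
g_j&=\frac{\alpha_4\delta_j}{|x|^2}\Big(1+\frac{\eps^2}{\delta_j^2}\Big),&U_j&=\frac{\alpha_4\delta_j}{|x|^2}\big(1+O(\delta_j^2)\big)&&\text{on }\partial\Omega,\\
g_j&=\frac{\alpha_4}{\delta_j}\big(1+O(\delta_j^2)\big),&U_j&=\frac{\alpha_4}{\delta_j}\Big(1+\frac{\eps^2}{\delta_j^2}\Big)^{-1}&&\text{on }\partial B_\eps .
\end{align*}
Since $\delta_j^2+\eps^2/\delta_j^2\le C\sigma$, the inequalities $(1-C\sigma)g_j\le h_j\le(1+C\sigma)g_j$ hold on $\partial\Oe$, and hence in $\Oe$.

In particular $0\le h_j\le C\delta_j+C\eps^2\delta_j^{-1}|x|^{-2}$. Also $V_j\ge0$, since $-\Delta V_j\ge0$. Multiplying the two terms of the bound on $h_j$ by $U_j\le\alpha_4\delta_j|x|^{-2}$ and $U_j\le\alpha_4/\delta_j$ respectively, we get $U_jh_j\le C\sigma|x|^{-2}$. Finally,
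\[
\int\frac{h_j^2}{|x|^2}\le C\delta_j^2+C\frac{\eps^4}{\delta_j^2}\int_{|x|>\eps}\frac{dx}{|x|^6}\le C\sigma .\qedhere
\]
\end{proof}

\begin{lemma}\label{logint}
For $1\le j\le k-1$,
\[
\int U_j^2U_{j+1}^2=\alpha_4^4|\mathbb S^3|\Big(\frac{\delta_{j+1}}{\delta_j}\Big)^2\Big(\log\frac{\delta_j}{\delta_{j+1}}+O(1)\Big).
\]
\end{lemma}

\begin{proof}
With $a=\delta_j$, $b=\delta_{j+1}$ and $\rho=|x|$, we have
\[
U_jU_{j+1}=\alpha_4^2\,\frac ba\,\frac{\theta(\rho)}{\rho^2},\qquad\theta(\rho):=\Big(1+\frac{\rho^2}{a^2}\Big)^{-1}\Big(1+\frac{b^2}{\rho^2}\Big)^{-1}.
\]
On $(b,a)$ we have $0\le1-\theta^2\le2(\rho^2/a^2+b^2/\rho^2)$, and elsewhere $\theta\le\min\{\rho^2/b^2,a^2/\rho^2\}$. Hence $\int_0^\infty|\theta^2-\mathbf 1_{(b,a)}|\,d\rho/\rho\le C$. Since $\{b<|x|<a\}\subset\Oe$, it follows that $\int\theta^2|x|^{-4}=|\mathbb S^3|\log(a/b)+O(1)$.
\end{proof}

\section{Necessity of the limiting constants}

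This appendix justifies Remark \ref{rem:mu}. It is not used in the proof of Theorem \ref{main}.

\begin{proposition}\label{necessary}
Suppose that, along a sequence $\eps\to0$, there are solutions $u\in\cH$ of \eqref{sys} and parameters $d\to d^0\in(0,\infty)^k$ with $\|u-W_d\|\to0$. Then $d^0=d^*$.
\end{proposition}

\begin{proof}
Write $\partial_j:=d_j\partial_{d_j}$. Since $U_j=\frac{\alpha_4}{2|x|}\operatorname{sech}\log(\delta_j/|x|)$, we have $|\partial_j^nU_j|\le U_j$ for $n=1,2$. The maximum principle then gives $|\partial_j^nh_j|\le h_j$. Substitute $V_j=U_j-h_j$ in the proofs of Propositions \ref{error} and \ref{energy}. Then $R_i$ becomes a linear combination of monomials in the $U_j$ and $h_j$, each bounded by $C\lambda|x|^{-2}\sum_jU_j$. Likewise, $J(W_d)-\frac B4\sum_j\nu_j^{-1}$ becomes a linear combination of the integrals $\int_{\R^4\setminus\Oe}U_j^4$ and of integrals of monomials, each of size $O(\sigma)$. These bounds persist after one or two differentiations. In particular $\sigma^{-1}\big(J(W_d)-\frac B4\sum_j\nu_j^{-1}\big)$ is locally bounded in $C^2$, so it converges to $\Psi$ locally in $C^1$. We conclude that
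\begin{equation}\label{C1}
\|J''(W_d)z_j\|\le C\lambda,\qquad J'(W_d)z_j=\sigma\,\partial_j\Psi(d)+o(\sigma).
\end{equation}

Now choose $(d,t)$ anew, as a minimum point of $\|u-\sum_jt_jw_j(d)\|$ in a fixed compact neighborhood of $(d^0,\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. The minimum tends to $0$, and by Lemma \ref{orth}
\[
\Big\|\sum_jt_jw_j(d)-W_{d^0}\Big\|^2=\sum_j\nu_j^{-1}\|t_jD_{d_j}U-D_{d_j^0}U\|^2+o(1).
\]
Hence $(d,t)\to(d^0,\mathbf 1)$, and the minimum point is interior. This gives $u=W_d+v$ with $v=\phi+e$, $\phi\in X_d$, $e\in E_d$ and $\|v\|\to0$. By Propositions \ref{hess} and \ref{error},
\begin{align*}
0=J'(u)(\phi-e)&=J'(W_d)(\phi-e)+J''(W_d)[\phi,\phi]-J''(W_d)[e,e]+O(\|v\|^3)\\
&\ge\tfrac13\|v\|^2-C\lambda\|v\|-C\|v\|^3 ,
\end{align*}
so $\|v\|\le C\lambda$. Then \eqref{C1} yields
\[
0=J'(u)z_j=\sigma\,\partial_j\Psi(d)+o(\sigma)+O(\lambda^2),
\]
and therefore $\nabla\Psi(d^0)=0$. Since $\partial_j\Psi=c_{j-1}(d_j/d_{j-1})^2-c_j(d_{j+1}/d_j)^2$, all the terms of $\Psi$ are equal at $d^0$. Thus $d^0=d^*$.
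\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Saddle points and multiple solutions of differential equations}, Math. Z. 169 (1979), 127--166.

\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{CL} A. Castro and A. C. Lazer, \emph{Applications of a max-min principle}, Rev. Colombiana Mat. 10 (1976), 141--149.

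\bibitem{CMP} I. Ceresa Dussel, M. Medina and A. Pistoia, \emph{Weakly competing bubbles for a critical elliptic system in higher dimensions}, arXiv:2611.27737.

\bibitem{Co} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I Math. 299 (1984), 209--212.

\bibitem{Da} J. M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. 14 (1966), 641--664.

\bibitem{DDM} M. del Pino, J. Dolbeault and M. Musso, \emph{``Bubble-tower'' radial solutions in the slightly supercritical Brezis--Nirenberg problem}, J. Differential Equations 193 (2003), 280--306.

\bibitem{FG} A. Figalli and F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. 237 (2020), 201--258.

\bibitem{GGZ} Z. Gao, Q. Guo and C. Zhang, \emph{Separated solutions for a critical competitive system with sublinear coupling in domains with shrinking holes}, arXiv:2611.25498.

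\bibitem{GMP} Y. Ge, M. Musso and A. Pistoia, \emph{Sign changing tower of bubbles for an elliptic problem at the critical exponent in pierced non-symmetric domains}, Comm. Partial Differential Equations 35 (2010), 1419--1457.

\bibitem{LLM} A. C. Lazer, E. M. Landesman and D. R. Meyers, \emph{On saddle point problems in the calculus of variations, the Ritz algorithm, and monotone convergence}, J. Math. Anal. Appl. 52 (1975), 594--614.

\bibitem{MP} M. Musso and A. Pistoia, \emph{Sign changing solutions to a nonlinear elliptic problem involving the critical Sobolev exponent in pierced domains}, J. Math. Pures Appl. 86 (2006), 510--528.

\bibitem{PS} A. Pistoia and N. Soave, \emph{On Coron's problem for weakly coupled elliptic systems}, Proc. Lond. Math. Soc. 116 (2018), 33--67.

\bibitem{PST} A. Pistoia, N. Soave and H. Tavares, \emph{A fountain of positive bubbles on a Coron's problem for a competitive weakly coupled gradient system}, J. Math. Pures Appl. 135 (2020), 159--198; arXiv:1812.04280.

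\bibitem{Re} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\end{thebibliography}

\end{document}
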